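\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\qq}{\mathfrak{q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Representation zeta functions of type $\mathsf{A}_2$]{Representation zeta functions of groups of type $\mathsf{A}_2$: a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blomer and Voll state that the representation zeta function of an arithmetic group of type $\mathsf{A}_2$ has a pole at $s=4/5$ and the natural boundary $\Re s=5/8$. We show that this is false, already for $\SL_3(\Z)$: both features come from one incorrect coefficient in the local factors. Over any number field a short computation continues the zeta function to $\Re s>1/2$, and for inner forms this half-plane is maximal. Over function fields the same holds after removing finitely many Euler factors. We also give a short proof that the Euler product which Blomer and Voll actually analyse has the natural boundary $\Re s=5/8$.
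\end{abstract}

\maketitle

\section{Introduction}

\subsection{Euler products and natural boundaries}
Since the work of Estermann \cite{Es}, the standard way to continue an Euler product has been to divide out zeta functions until the remainder converges. If zeros of the local factors accumulate along a vertical line, and enough of them survive this division, then the line is a natural boundary. For products of polynomials in $p$ and $p^{-s}$ the method is developed in \cite[Ch.~5]{dSW} and \cite{BSP}; a survey is \cite{Al}. The outcome can depend on a single coefficient of the local factors, and this note concerns a case in which it does.

\subsection{Representation zeta functions}\label{setup}
The representation zeta function of a group $G$ is $\zeta_G(s)=\sum_\rho(\dim\rho)^{-s}$. Here $\rho$ runs over the classes of finite-dimensional irreducible complex representations, taken to be continuous or rational where appropriate.

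Let $k$ be a number field, or a global function field of characteristic greater than $3$ with constant field $\F_\qq$. Let $S$ be a finite set of places containing the Archimedean ones, and let $\cO_S$ be the ring of $S$-integers. Let $\bH\subseteq\mathsf{GL}_d$ be a connected, simply connected, absolutely almost simple $k$-group of type $\mathsf{A}_2$. We assume that $\bH(\cO_S)$ has the strong congruence subgroup property (sCSP), that is, trivial congruence kernel. Examples are $\SL_3(\Z)$ and $\SL_3(\F_\qq[X])$; see \cite{BMS}. By \cite[Prop.~1.3]{LL},
\begin{equation}\label{EP}
\zeta_{\bH(\cO_S)}(s)=\zeta_{\SL_3(\C)}(s)^r\prod_{v\notin S}\zeta_v(s),\qquad \zeta_v:=\zeta_{\bH(\cO_v)},
\end{equation}
with $r=[k:\Q]$ for number fields and $r=0$ for function fields.

If $\bH$ is an outer form, let $\chi$ be the character of the associated quadratic extension of $k$. If $\bH$ is an inner form, let $\chi$ be trivial. Fix a finite set $T\supseteq S$ such that for every $v\notin T$ the residue characteristic exceeds $3$, the character $\chi$ is unramified, and $\bH(\cO_v)$ is isomorphic to $\SL_3(\cO_v)$ or $\SU_3(\cO_v)$ according as $\chi(v)=1$ or $-1$. Put
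\[
Z(s)=\prod_{v\notin T}\zeta_v(s).
\]
A superscript $T$ on a zeta or $L$-function means that the factors at $T$ are omitted.

\subsection{Groups of type $\mathsf{A}_2$}
Avni, Klopsch, Onn and Voll \cite{AKOV2} computed the factors of $Z$. Over number fields they continued $\zeta_{\bH(\cO_S)}$ to $\Re s>5/6$, where its only pole is a double pole at $s=1$. Onn, Prasad and Singla \cite{OPS} extended the local formula to positive characteristic.

The main theorem of Blomer and Voll \cite[Thm.~1.1]{BV} asserts that $\zeta_{\bH(\cO_S)}$ continues meromorphically to $\Re s>5/8$, that the line $\Re s=5/8$ is a natural boundary, and that there is a pole of order $9$ or $5$ at $s=4/5$ (or at vertical translates of $4/5$, over function fields).

\emph{That theorem cannot be proved as stated, because its last two assertions are false.} One coefficient of the local formula \cite[(2.4)]{BV} disagrees with its source \cite[Cor.~D]{AKOV2}, and in Section~\ref{coefficient} we check directly that the source is right. With the correct coefficient the continuation becomes easier and reaches further.

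\begin{theorem}\label{thm1}
Let $\bH(\cO_S)$ be as in Section~\ref{setup}. If $k$ is a function field, assume that one can take $T=S$.
\begin{enumerate}
\item The function $\zeta_{\bH(\cO_S)}$ continues meromorphically to $\Re s>1/2$.
\item It has a double pole at $s=1$. If $k$ is a number field, this is its only pole in $\Re s>2/3$. If $k$ is a function field, its poles in $\Re s>2/3$ are, with multiplicity, among those of $\zeta_k(2s-1)\zeta_k(3s-2)$, so they lie on $\Re s=1$. All of these occur once $\qq$ exceeds an absolute constant.
\item It continues meromorphically across every point of the line $\Re s=1/2$ that is not a pole of $L(2s,\chi)$. If $\bH$ is an inner form, it has a branch singularity at $s=1/2$, so the half-plane in \textup{(1)} is maximal.
\end{enumerate}
The same assertions hold for $Z$, for every $k$ and $T$.
\end{theorem}

In particular $\zeta_{\SL_3(\Z)}$ is holomorphic at $s=4/5$ and meromorphic along the whole line $\Re s=5/8$.

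The analytic argument of \cite{BV} concerns a different Euler product,
\[
\widetilde Z(s)=\prod_{v\notin T}\widetilde\zeta_v(s),
\]
where $\widetilde\zeta_v$ is the local factor printed there; it is defined in \eqref{tilde} below. This product does have the stated natural boundary, and our second result gives a simpler proof of that fact. Let $\theta$ be the product of $\chi$ and the character of $k(\sqrt{-3})/k$. For number fields, $\theta$ is trivial exactly in Case~(A) of \cite{BV}.

\begin{theorem}\label{thm2}
For every $k$ and $T$, the function $\widetilde Z$ continues meromorphically to $\Re s>5/8$, and the line $\Re s=5/8$ is its natural boundary. Moreover
\begin{equation}\label{firststep}
\widetilde Z(s)=\zeta_k^T(2s-1)\,\zeta_k^T(3s-2)\,\zeta_k^T(5s-3)^5\,L^T(5s-3,\theta)^4\,V(s),
\end{equation}
where $V$ is holomorphic in $\Re s>3/4$ and positive for real $s>3/4$.
\end{theorem}

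\begin{rem}\
\begin{enumerate}
\item For a number field, \eqref{firststep} shows that $\widetilde Z$ has a double pole at $1$ and no pole in $\Re s>3/4$ other than $1$ and $4/5$. The order at $4/5$ is $9$ if $\theta$ is trivial and $5$ otherwise, provided that $\zeta_k(3/5)\neq0$. This proviso is needed because of the first two factors. The remaining factors of \eqref{EP} change none of these conclusions; see Section~\ref{remaining}. For a function field, the possible poles of $\widetilde Z$ are also read off from \eqref{firststep}. They differ from the list in \cite{BV}, since for example $\zeta_k(5s-3)$ has period $2\pi i/(5\log\qq)$.
\item The assumption $T=S$ in Theorem~\ref{thm1} holds for $\SL_3(\cO_S)$ over any of our function fields. We have not removed it in general. We do not know that the finitely many factors at $T\setminus S$ are meromorphic in positive characteristic, and the results quoted for this purpose in \cite[\S2.6]{BV} concern characteristic zero.
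\end{enumerate}
\end{rem}

Theorem~\ref{thm1} is proved in Section~\ref{sec2}. As in \cite{BV}, we expand the character degrees to first order in $1/q$, where $q$ is the size of the residue field. We then find that all large terms cancel. A branch singularity caused by an exponent depending on $s$ occurs already in \cite[Thm.~1.6]{BV}, for type $\mathsf{A}_1$.

Theorem~\ref{thm2} is proved in Section~\ref{sec3}. The continuation is Estermann's argument with characters, as in Kurokawa \cite{Ku} and Moroz \cite{Mo}. The plan for the boundary is that of \cite{BV}: count zeros of $L$-functions over number fields, and combine the Riemann hypothesis with an irrationality argument over function fields. We simplify it by locating the local zeros with Rouch\'e's theorem and then comparing only their real parts. This removes the Puiseux expansion, Newton's method, the Siegel--Walfisz theorem and Kronecker's theorem from the proof.

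\section{Proof of Theorem \ref{thm1}}\label{sec2}

\subsection{Preliminaries}
Write $\sigma=\Re s$. For $v\notin T$ with residue field of size $q$, put
\[
\e=\chi(v),\qquad \iota=\gcd(q-\e,3),\qquad \kappa=\iota^{2+s},\qquad \lambda=\e(1+s),\qquad t=q^{-s}.
\]
All $O$-estimates in $q$ are uniform in $v$, and uniform for $s$ in compact subsets of the region under discussion. The sum $\sum_v q^{-1-\delta}$ converges for every $\delta>0$.

We use the following standard facts about $L(w,\xi)$, where $\xi$ is a character of $k$ of order at most $2$; see \cite[Ch.~5]{IK} and \cite[Chs.~5 and 9]{Ros}. The function is meromorphic on $\C$ and has no zeros in $\Re w\ge1$. Its poles in $\Re w>0$ are simple and lie on $\Re w=1$. The point $w=1$ is a pole exactly when $\xi$ is trivial.
\begin{itemize}
\item Over a number field there is no other pole, and there are $O(X\log X)$ zeros with $\Re w>0$ and $|\Im w|\le X$, for $X\geq2$.
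\item Over a function field all zeros lie on $\Re w=1/2$ (Weil).
\end{itemize}
Omitting the factors at $T$ changes no zero or pole in $\Re w>0$.

\subsection{Generic Euler factors}
The function $\zeta_v$ is given by \cite[Cor.~D]{AKOV2}. By \cite[Thm.~C]{OPS} and the paragraph following it, that formula is valid whenever the residue characteristic exceeds $3$. To state it, we extract the leading power of $q$ from each character degree. What remains is expressed through
\begin{gather*}
a=(1+\e q^{-1}+q^{-2})^{-s},\qquad b=(1-\e q^{-3})^{-s},\qquad c=\big((1+\e q^{-1})(1-\e q^{-1})^2\big)^{-s},\\
f=(1+\e q^{-1})^{-s},\qquad d=af,\qquad g=(1-q^{-2})^{-s}.
\end{gather*}
Sorted by powers of $t$, the formula reads
\begin{equation}\label{local}
\zeta_v(s)=1+Z_2t^2+Z_3t^3+\frac{Z_4t^4+Z_5t^5}{1-qt^2}+\frac{Z_6t^6+Z_8t^8}{(1-qt^2)(1-q^2t^3)},
\end{equation}
where
\begin{align*}
Z_2&=f+(q-1-\e)a,\\
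Z_3&=1+(q-1-\e)a+\tfrac12(q^2-q-1+\e)b+\tfrac13(q^2+\e q-2+2\kappa)c\\
&\qquad+\tfrac16\big((q-\e)(q-3-\e)+2\kappa\big)d,\\
Z_4&=(q-\e)\big((q-1)a+bf\big),\\
Z_5&=(q-1)(q-\e)\big(a+\tfrac12(q-1+\e)b+\tfrac12(q-1-\e)d\big)\\
&\qquad+\kappa(q+\e)bg+(q-1)(q-\e)bf,\\
Z_6&=\tfrac16(q-1)(q-2)(q-\e)^2d+\tfrac12q(q-1)(q^2-1)b\\
&\qquad+\tfrac13(q^2-1)(q^2+\e q+1)c+q(q-1)(q-\e)bf+\kappa q^2bg,\\
Z_8&=\tfrac16q(q-1)(2q-1)(q-\e)^2d-\tfrac12q(q-1)(q^2-1)b\\
&\qquad-\tfrac13q(q^2-1)(q^2+\e q+1)c+q^2(q-1)(q-\e)bf+\e\kappa q^2bg.
\end{align*}
In the notation of \cite[Cor.~D]{AKOV2}, the first three terms of \eqref{local} form the zeta function of $\bH(\F_q)$. The first fraction collects the first two summands of $\psi_{\e,q}$, where we used $a(1-\e q^{-1})^{-s}=b$. The second fraction collects the other six summands. The Dirichlet series $\zeta_v$ has non-negative coefficients and converges for $\sigma>2/3$.

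\subsection{The coefficient in question}\label{coefficient}
The second summand of $\psi_{\e,q}$ in \cite[Cor.~D]{AKOV2} is
\begin{equation}\label{J}
\frac{(q-\e)+\iota^2(q+\e)\big((q-\e)/\iota\big)^{-s}+\underline{(q-1)(q-\e)}\,q^{-s}}{(1-q^{1-2s})\big((q^3-\e)(q+\e)\big)^{s}}.
\end{equation}
In \cite[(2.4)]{BV} the underlined coefficient is replaced by $\iota^2(q-1)(q^2-1)$. The two formulae agree in every other term. So the local factor used in \cite{BV} is
\begin{equation}\label{tilde}
\widetilde\zeta_v(s)=\zeta_v(s)+\big(\iota^2(q-1)(q^2-1)-(q-1)(q-\e)\big)\frac{bf\,t^5}{1-qt^2}.
\end{equation}

Since everything depends on this coefficient, we recompute it. By \cite[Thm.~C]{AKOV2}, the numerator of \eqref{J} is the representation zeta function of the centraliser $J\le\bH(\F_q)$ of a minimal nilpotent element of the Lie algebra. The number $(q^3-\e)(q+\e)$ is the index of $J$. The group $J$ is the semidirect product of a Heisenberg group of order $q^3$ with the cyclic group
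\[
\{\operatorname{diag}(z,z^{-2},z): z^{q-\e}=1\},
\]
which acts trivially on the centre of the Heisenberg group.

The Heisenberg group has $q-1$ irreducible representations of degree $q$. Each is determined by its central character, hence is invariant under the cyclic group, and so extends to $J$ in exactly $q-\e$ ways. Every other irreducible representation of $J$ lies over a linear character of the Heisenberg group and has degree dividing $q-\e$. Thus the coefficient of $q^{-s}$ is $(q-1)(q-\e)$, as in \eqref{J}.

The other value is ruled out by size alone. A group of order $q^3(q-\e)$ has at most $q(q-\e)$ irreducible representations of degree $q$, and $(q-1)(q^2-1)>q(q+1)$ for $q\geq5$.

\subsection{The analytic continuation}
Up to errors $O(q^{-2})$ we have
\begin{equation}\label{taylor}
a,f\approx1-\frac{\e s}{q},\qquad b,g\approx1,\qquad c\approx1+\frac{\e s}{q},\qquad d\approx1-\frac{2\e s}{q}.
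\end{equation}
Keeping the two highest powers of $q$ in each $Z_j$ gives
\begin{equation}\label{Zj}
\begin{aligned}
Z_2&=q-\lambda+O(q^{-1}),& Z_4&=q^2-\lambda q+O(1),& Z_6&=q^4+O(q^2),\\
Z_3&=q^2+O(1),& Z_5&=q^3-\lambda q^2+O(q),& Z_8&=-\lambda q^4+O(q^3).
\end{aligned}
\end{equation}
For $Z_2$ and $Z_4$ this is immediate. In $Z_5$ the first line is $q^3-(1+\lambda)q^2+O(q)$ and the second is $q^2+O(q)$. In both $Z_3$ and $Z_6$ the two highest coefficients are
\[
\tfrac12+\tfrac13+\tfrac16=1\qquad\text{and}\qquad 1-\tfrac12+\tfrac{\lambda}{3}-\tfrac{3+2\lambda}{6}=0.
\]
In $Z_8$ the coefficients of $q^5$ and $q^4$ are
\[
\tfrac13-\tfrac13=0\qquad\text{and}\qquad -\tfrac{3+4\lambda}{6}-\tfrac12-\tfrac\lambda3+1=-\lambda.
\]

Now clear the denominator in \eqref{local}. This gives the entire function
\[
\cE_v(s):=(1-qt^2)(1-q^2t^3)\zeta_v(s)=1+\sum_{j=2}^8E_jt^j,
\]
and by \eqref{Zj} its coefficients satisfy
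\begin{equation}\label{Ej}
\begin{aligned}
E_2&=Z_2-q=-\lambda+O(q^{-1}), & E_6&=Z_6-q^2Z_3=O(q^2),\\
E_3&=Z_3-q^2=O(1), & E_7&=-q^2E_4=O(q^2),\\
E_4&=Z_4-qZ_2=O(1), & E_8&=Z_8-q^2Z_5+q^3Z_3=O(q^3),\\
E_5&=Z_5-q^2Z_2-qZ_3+q^3=O(q).
\end{aligned}
\end{equation}
In each case $E_j=O(q^{(j-2)/2})$. Therefore
\begin{equation}\label{key}
\cE_v(s)=1+O(q^{-2\sigma})\qquad(\sigma\ge1/2).
\end{equation}
Hence $U(s)=\prod_{v\notin T}\cE_v(s)$ converges absolutely and locally uniformly in $\sigma>1/2$, and
\begin{equation}\label{main}
Z(s)=\zeta_k^T(2s-1)\,\zeta_k^T(3s-2)\,U(s).
\end{equation}
This proves (1) for $Z$.

The function $U$ is holomorphic, and it vanishes only where one of its factors does. Every factor is positive at $s=1$, so \eqref{main} gives the double pole at $1$ and excludes all poles not allowed in (2). On the line $\sigma=1$ we have $|\zeta_v(s)-1|\le\zeta_v(1)-1=O(1/q)$ with an absolute constant. So if $k$ is a function field and $\qq$ is large, then $U$ has no zero on that line. This proves (2) for $Z$.

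\subsection{The line $\Re s=1/2$}
For (3) we need to save one more power of $q$ in $E_6$ and $E_8$. Put $h=\frac23c+\frac13d-bg$, which is $O(q^{-2})$ by \eqref{taylor}. Collecting terms gives the exact identities
\begin{align*}
E_6&=q(q-1)(q-\e)bf-q^2(q-1-\e)a-q^2-\tfrac12\e q(q-\e)b\\
&\qquad+\tfrac13(q-\e)(2q+\e)c+\tfrac16(q-\e)\big((2+3\e)q-2\e\big)d-\kappa q^2h,\\
E_8&=q^3-\e q^2a+\tfrac12\e q(q-\e)b-\tfrac16q(q-\e)(2q+\e)(2c+d)+\kappa q^3h.
\end{align*}
The first two terms of $E_6$ cancel up to $O(q)$. In the others the coefficient of $q^2$ is $-1-\frac\e2+\frac23+\frac{2+3\e}6=0$. In $E_8$ the coefficient of $q^3$ is $1-1=0$. So $E_6=O(q)$ and $E_8=O(q^2)$.

Together with \eqref{Ej}, this shows that on each compact subset of $\sigma>3/7$ there is a $\delta>0$ with
\[
\cE_v(s)=1-\lambda t^2+O(q^{-1-\delta}).
\]
Since $(1-\e t^2)^{-1-s}=1+\lambda t^2+O(q^{-4\sigma})$, the product
\[
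G(s)=\prod_{v\notin T}\cE_v(s)(1-\e t^2)^{-1-s}
\]
is holomorphic in $\sigma>3/7$. For $\sigma>1/2$ we obtain
\begin{equation}\label{branch}
Z(s)=\zeta_k^T(2s-1)\,\zeta_k^T(3s-2)\,L^T(2s,\chi)^{-1-s}\,G(s),
\end{equation}
where the power is defined through the Euler product.

The function $L^T(2s,\chi)$ has no zero on $\sigma=1/2$. So its logarithm extends holomorphically across every point of this line that is not a pole. This gives the first assertion of (3).

If $\chi$ is trivial, then $L^T(2s,\chi)^{-1-s}\asymp(s-\frac12)^{3/2}$ as $s\downarrow\frac12$. The other factors in \eqref{branch} are meromorphic at $1/2$ and not identically zero. Hence $|Z(s)|\asymp(s-\frac12)^{j+3/2}$ for some integer $j$, which is impossible for a function meromorphic at $1/2$. This proves (3) for $Z$.

\subsection{The remaining Euler factors}\label{remaining}
Under our hypothesis, $\zeta_{\bH(\cO_S)}$ can differ from $Z$ only if $k$ is a number field. The quotient is then a finite product of functions $\zeta_{\SL_3(\C)}$ and $\zeta_v$ with $v\in T\setminus S$. Each of these is a Dirichlet series with non-negative coefficients that converges for $\sigma>2/3$ and continues meromorphically to $\C$.

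For $\zeta_{\SL_3(\C)}$ this is in \cite[\S1.2]{Rom}. For $\zeta_v$, the continuation is due to Jaikin-Zapirain \cite{JZ} in odd residue characteristic and to Stasinski and Zordan \cite{SZ} in general. The bound $2/3$ for the abscissa at every place is \cite[Thms.~B and E]{AKOV1}, combined with its invariance under commensurability \cite[Cor.~4.5]{LL}; see \cite[\S1.3]{AKOV1}.

The quotient is therefore meromorphic on $\C$, holomorphic in $\sigma>2/3$ and positive for real $s>2/3$. Multiplying by it preserves (1), (2) and (3). \qed

\section{Proof of Theorem \ref{thm2}}\label{sec3}

\subsection{The analytic continuation}
Put $x=q^{3-5s}$, $y=q^{5-8s}$ and $\widetilde\cE_v=(1-qt^2)(1-q^2t^3)\widetilde\zeta_v$. By \eqref{tilde},
\[
\widetilde\cE_v-\cE_v=\big(\iota^2q^3+O(q^2)\big)t^5(1-q^2t^3).
\]
We have $\theta(v)=1$ exactly when $q\equiv\e\pmod 3$, so $\iota^2=5+4\theta(v)$. With \eqref{key} this yields
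\begin{equation}\label{Etilde}
\widetilde\cE_v(s)=1+(5+4\theta(v))(x-y)+O(q^{-2\sigma}+q^{4-8\sigma})\qquad(\sigma\ge5/8).
\end{equation}
This recovers \cite[(2.6)]{BV}, and shows that the term $\iota^2(x-y)$ there is due entirely to the altered coefficient. Since $\widetilde Z(s)=\zeta_k^T(2s-1)\zeta_k^T(3s-2)\widetilde U(s)$ with $\widetilde U=\prod_{v\notin T}\widetilde\cE_v$, it suffices to study $\widetilde U$.

Treat $x$ and $y$ for a moment as variables over the ring $\Z[\vartheta]/(\vartheta^2-1)$, and consider a power series with constant term $1$. Multiplying it by $(1-x^my^n)^\alpha(1-\vartheta x^my^n)^\beta$ subtracts $(\alpha+\beta\vartheta)x^my^n$ and changes no other term of degree at most $m+n$. By induction on the degree, there are integers $\alpha_{mn}$ and $\beta_{mn}$ such that, for every $N$, the product
\[
P_N=\prod_{0<m+n<N}(1-x^my^n)^{\alpha_{mn}}(1-\vartheta x^my^n)^{\beta_{mn}}
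\]
satisfies $\big(1+(5+4\vartheta)(x-y)\big)P_N\equiv1$ modulo terms of degree at least $N$.

Let $N\ge8$ and $\sigma>\frac58+\frac1{8N}$, and give $\vartheta$, $x$, $y$ their values $\theta(v)$, $q^{3-5s}$, $q^{5-8s}$. Then $|x|,|y|<q^{-1/N}$. So $P_N$ is holomorphic and $O_N(1)$, and
\[
\widetilde\cE_vP_N=1+O_N\big(|x|^N+|y|^N+q^{-2\sigma}+q^{4-8\sigma}\big).
\]
The error is summable over $v$. Hence $V_N=\prod_{v\notin T}\widetilde\cE_vP_N$ is holomorphic in this half-plane, and
\begin{equation}\label{cont}
\widetilde U(s)=V_N(s)\prod_{0<m+n<N}\zeta_k^T(w_{mn})^{\alpha_{mn}}L^T(w_{mn},\theta)^{\beta_{mn}},
\end{equation}
where $w_{mn}=(5m+8n)s-3m-5n$. Letting $N\to\infty$ continues $\widetilde U$ to $\sigma>5/8$.

Similarly, $\widetilde\cE_v\cdot(1-x)^5(1-\theta(v)x)^4=1+O(|x|^2+|y|+q^{-2\sigma})$ for $\sigma>3/4$, and the error is summable there. These factors are positive for real $s>3/4$. Their product is the function $V$ in \eqref{firststep}.

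\subsection{Zeros of the local factors}
For $\sigma>5/8$ put $\tau(s)=1/(8\sigma-5)$. Call such a point $s$ \emph{special} if some $w_{mn}$, with $(m,n)\neq(0,0)$, is a zero or a pole of $\zeta_k^T$ or of $L^T(\cdot,\theta)$. By \eqref{cont}, a zero of a factor $\widetilde\cE_v$ in $\sigma>5/8$ is a zero of $\widetilde U$ unless it is special.

We have $8\Re w_{mn}=m+(5m+8n)/\tau(s)>m$, while zeros and poles require $\Re w_{mn}\le1$. So at a special point
\begin{equation}\label{special}
\tau(s)=\frac{5m+8n}{8\Re w_{mn}-m},\qquad m\le7,\qquad 5m+8n\le8\tau(s).
\end{equation}

Fix $s_0$ with $\Re s_0=5/8$. Let $v$ be a place with $\theta(v)=1$ and $q$ large, and let $\gamma_v$ be a multiple of $\pi/(4\log q)$ nearest to $\Im s_0$. Substitute
\[
s=\frac58+i\gamma_v+\frac{z}{8\log q},\qquad |z-\log9|\le1.
\]
Then $\sigma>5/8$, $y=e^{-z}$ and $|x|\le q^{-1/8}$. So \eqref{Etilde} becomes
\[
\widetilde\cE_v(s)=1-9e^{-z}+O(q^{-1/8}).
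\]
Apply Rouch\'e's theorem on the circle $|z-\log9|=Cq^{-1/8}$, with $C$ a large constant. It gives a zero $s_v$ of $\widetilde\cE_v$ with $z=\log9+O(q^{-1/8})$. Thus $\Re s_v>5/8$, we have $s_v\to s_0$ as $q\to\infty$, and
\begin{equation}\label{zero}
\tau(s_v)=\frac{\log q}{\log9}+O(q^{-1/8}\log q).
\end{equation}

Suppose that $\widetilde U$ extends meromorphically to a neighbourhood of $s_0$. Its zeros cannot accumulate at $s_0$. Therefore \emph{$s_v$ is special for all but finitely many $v$ with $\theta(v)=1$}. We show that this is impossible.

\subsection{The natural boundary: number fields}
Let $Q$ be large, and consider the places with $\theta(v)=1$ and $Q\le q\le2Q$. By Chebotarev's theorem there are $\gg Q/\log Q$ of them. Their points $s_v$ satisfy $\tau(s_v)\le\log Q$ and $\Im s_v=O(1)$.

By \eqref{special}, special points with these two properties come from $O(\log Q)$ pairs $(m,n)$. For each pair we have $\Im w_{mn}=O(\log Q)$, which leaves $O(\log^2Q)$ zeros and poles. So $\tau(s_v)$ takes only $O(\log^3Q)$ values.

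By \eqref{zero}, each value confines $q$ to an interval of length $O(Q^{7/8}\log Q)$. Each integer is the norm of at most $[k:\Q]$ places. Hence there are only $O(Q^{7/8}\log^4Q)$ places in question, a contradiction.

\subsection{The natural boundary: function fields}
Here a special point has $\Re w_{mn}\in\{\frac12,1\}$. The denominator in \eqref{special} is then one of $1,\dots,8$, so $840\,\tau(s)$ is an integer.

By Chebotarev's theorem, for every large $j$ there is a place with $\theta(v)=1$ and $q=\qq^{2j}$. Put $\omega=1680\log\qq/\log9$, and write $\|\cdot\|$ for the distance to the nearest integer. Then \eqref{zero} gives $\|j\omega\|\to0$ as $j\to\infty$, and hence
\[
\|\omega\|\le\|(j+1)\omega\|+\|j\omega\|\to0.
\]
So $\omega$ is an integer. But $\qq^{1680}=9^\omega$ is then impossible, because the characteristic exceeds $3$. \qed

\begin{thebibliography}{AKOV2}

\bibitem[Al]{Al} B.~Alberts, \emph{Explicit analytic continuation of Euler products}, arXiv:2406.18190.

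\bibitem[AKOV1]{AKOV1} N.~Avni, B.~Klopsch, U.~Onn and C.~Voll, \emph{Representation zeta functions of compact $p$-adic analytic groups and arithmetic groups}, Duke Math. J. \textbf{162} (2013), 111--197. Quoted from arXiv:1007.2900.

\bibitem[AKOV2]{AKOV2} N.~Avni, B.~Klopsch, U.~Onn and C.~Voll, \emph{Similarity classes of integral $\mathfrak p$-adic matrices and representation zeta functions of groups of type $\mathsf A_2$}, Proc. Lond. Math. Soc. \textbf{112} (2016), 267--350. Quoted from arXiv:1410.4533.

\bibitem[BMS]{BMS} H.~Bass, J.~Milnor and J.-P.~Serre, \emph{Solution of the congruence subgroup problem for $\mathrm{SL}_n$ $(n\ge3)$ and $\mathrm{Sp}_{2n}$ $(n\ge2)$}, Publ. Math. IH\'ES \textbf{33} (1967), 59--137.

\bibitem[BSP]{BSP} G.~Bhowmik and J.-C.~Schlage-Puchta, \emph{Natural boundaries of Dirichlet series}, Funct. Approx. Comment. Math. \textbf{37} (2007), 17--29.

\bibitem[BV]{BV} V.~Blomer and C.~Voll, \emph{Analytic properties of representation zeta functions of groups of type $\mathsf A_2$}, arXiv:2509.13254 (September 2025).

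\bibitem[dSW]{dSW} M.~du~Sautoy and L.~Woodward, \emph{Zeta functions of groups and rings}, Lecture Notes in Math. 1925, Springer, 2008.

\bibitem[Es]{Es} T.~Estermann, \emph{On certain functions represented by Dirichlet series}, Proc. London Math. Soc. (2) \textbf{27} (1928), 435--448.

\bibitem[IK]{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, AMS Colloquium Publications 53, 2004.

\bibitem[JZ]{JZ} A.~Jaikin-Zapirain, \emph{Zeta function of representations of compact $p$-adic analytic groups}, J. Amer. Math. Soc. \textbf{19} (2006), 91--118.

\bibitem[Ku]{Ku} N.~Kurokawa, \emph{On the meromorphy of Euler products. I}, Proc. London Math. Soc. (3) \textbf{53} (1986), 1--47.

\bibitem[LL]{LL} M.~Larsen and A.~Lubotzky, \emph{Representation growth of linear groups}, J. Eur. Math. Soc. \textbf{10} (2008), 351--390.

\bibitem[Mo]{Mo} B.~Z.~Moroz, \emph{On a class of Dirichlet series associated to the ring of representations of a Weil group}, Proc. London Math. Soc. (3) \textbf{56} (1988), 209--228.

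\bibitem[OPS]{OPS} U.~Onn, A.~Prasad and P.~Singla, \emph{Representation zeta functions of groups of type $A_2$ in positive characteristic}, Int. Math. Res. Not. (2025). Quoted from arXiv:2308.07073.

\bibitem[Rom]{Rom} D.~Romik, \emph{On the number of $n$-dimensional representations of $\mathrm{SU}(3)$, the Bernoulli numbers, and the Witten zeta function}, Acta Arith. \textbf{180} (2017), 111--159.

\bibitem[Ros]{Ros} M.~Rosen, \emph{Number theory in function fields}, Graduate Texts in Math. 210, Springer, 2002.

\bibitem[SZ]{SZ} A.~Stasinski and M.~Zordan, \emph{Rationality of representation zeta functions of compact $p$-adic analytic groups}, arXiv:2007.10694.

\end{thebibliography}

\end{document}
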